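\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\E}{\mathcal E}
\newcommand{\cC}{\mathcal C}

\title[Monge--Amp\`ere equations with measurable coefficients]
{Uniqueness and stability for the degenerate Monge--Amp\`ere equation
with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^n$ be a bounded convex domain and let $p>n$. We prove that
\[
 \det D^2u=a(x)(-u)^p\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega
\]
has exactly one nonzero convex Alexandrov solution whenever $a$ is positive and
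measurable with $\sup a/\inf a<(p+2)/(p-n)$. No continuity or concavity of $a$ is
assumed. The admissible oscillation has the optimal order as $p\to\infty$. We also
prove a quadratic stability estimate for the Monge--Amp\`ere Sobolev inequality, with
a constant independent of $n$, $p$ and $\Omega$. The proofs rest on a concavity
property of the $L^{p+1}$ mass in projective coordinates.
\end{abstract}
\maketitle

\section{Introduction}

Fix a bounded convex domain $\Omega\subset\R^n$ with $n\ge2$, and a measurable
function $a$ on $\Omega$ lying between two positive constants. We study nonzero convex
Alexandrov solutions $u\in C(\overline\Omega)$ of
\begin{equation}\label{eq:main}
\begin{aligned}
 \det D^2u&=a(x)(-u)^p&&\text{in }\Omega,\\
 u&=0&&\text{on }\partial\Omega.
\end{aligned}
\end{equation}

For $a\equiv1$ the number of solutions is now known. The eigenvalue problem $p=n$ goes
back to Lions \cite{Lions}. Tso \cite{Tso} obtained existence for $0<p\ne n$ and
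uniqueness for $p<n$, and Le \cite{Le} developed the theory on general bounded convex
domains. For $p>n$, partial uniqueness results were found by Huang \cite{Huang} and by
Cheng, Huang and Xu \cite{CHX}. Zhou \cite{Zhou} then proved uniqueness for all $p>n$
and all $\Omega$, by showing that along the Legendre path between two solutions the
energy is affine while a power of the mass is concave.

That argument rests on the Brunn--Minkowski inequality. For the measure $a\,dx$ the
inequality requires a concavity property of $a$, which is destroyed by arbitrarily small
perturbations in $L^\infty$. Some restriction on the coefficient is necessary: Gu
\cite[Theorem~1.3]{Gu} showed that for $p>n$ there can be at least three solutions when
$a\,dx$ is replaced by a general Borel measure. This leaves the question of whether
uniqueness survives for coefficients that are only bounded and measurable, the usual
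setting of the theory of Alexandrov solutions. Our first theorem shows that it does,
within an explicit range that is the same for every domain.

\begin{theorem}\label{thm:main}
Let $p>n$ and suppose that
\begin{equation}\label{eq:ratio}
 \frac{\sup_\Omega a}{\inf_\Omega a}<\frac{p+2}{p-n}=1+\frac{n+2}{p-n}.
\end{equation}
Then \eqref{eq:main} has exactly one nonzero convex solution.
\end{theorem}

Equivalently, every coefficient with $\sup a/\inf a=\Lambda>1$ gives uniqueness for
$n<p<n+(n+2)/(\Lambda-1)$. The order $1/p$ of the oscillation allowed by
\eqref{eq:ratio} cannot be improved.

\begin{theorem}\label{thm:sharp}
There is a constant $C_n$ such that, for every $p\ge C_n$, there is a radial coefficient
on the unit ball with $1\le a\le1+C_n/p$ for which \eqref{eq:main} has infinitely many
nonzero convex solutions.
\end{theorem}

Beyond the threshold, the solutions still obey a quantitative form of uniqueness. Let
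$\cC$ be the set of nonzero convex functions in $C(\overline\Omega)$ that vanish on
$\partial\Omega$. For $u\in\cC$ let $\MA[u](E)=|\partial u(E)|$ be the Monge--Amp\`ere
measure, and set
\[
 \E(u):=\int_\Omega|u|\,d\MA[u],\qquad
 N_a(u):=\Bigl(\int_\Omega a|u|^{p+1}dx\Bigr)^{\frac1{p+1}},\qquad
 Q_a(u):=\frac{\E(u)}{N_a(u)^{n+1}}.
\]
Write $u^*(y)=\max_{x\in\overline\Omega}(x\cdot y-u(x))$. Functions of finite energy
are compared, up to positive multiples, by the distance
\[
 d(u,v):=(n+1)\int_{\R^n}|\widehat u^{\,*}-\widehat v^{\,*}|\,dy,
 \qquad \widehat u:=\E(u)^{-1/(n+1)}u .
\]

\begin{theorem}\label{thm:stab}
Let $p>n$ and let $u_0\in\cC$ be the solution of \eqref{eq:main} with $a\equiv1$. Every
$u\in\cC$ of finite energy satisfies
\begin{equation}\label{eq:stab}
 \log\frac{Q_1(u)}{Q_1(u_0)}\ge\frac12\,d(u,u_0)^2 .
\end{equation}
If $u$ solves \eqref{eq:main} and $\Lambda=\sup a/\inf a$ is arbitrary, then
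\begin{equation}\label{eq:res}
 \log\frac{Q_1(u)}{Q_1(u_0)}\le\frac18(\log\Lambda)^2,
 \qquad\text{and hence}\qquad d(u,u_0)\le\frac12\log\Lambda .
\end{equation}
The exponent $2$ in \eqref{eq:stab} cannot be lowered, already on the ball.
\end{theorem}

The main idea is to add the subgraphs of $|u|$ and $|v|$ only after the projective change
of variables $(x,t)\mapsto(x/t,1/t)$, which sends the boundary condition to infinity. To
a solution $u$ and a competitor $v$ we attach a positive function $G$ whose mean of order
$n+1$ measures the energy of $v$. For $a\equiv1$, minimality of $u$ says that this mean
bounds $\|v\|_{p+1}/\|u\|_{p+1}$. In the new variables, Borell's inequality shows that
the mean of order $-1$ already does so. The difference $n+2$ between the two orders pays
for the oscillation of $a$, and makes every solution a strict local minimizer of $Q_a$.
A minimax argument then excludes a second solution.

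Several ingredients have antecedents. The projective map is the one behind the polarity
transform of Artstein-Avidan and Milman \cite{AM}, and Klartag \cite{Klartag} used
Brunn--Minkowski inequalities of negative exponent for Monge--Amp\`ere problems. Our
treatment of $a$ is a nonlinear version of the perturbation argument of Holley and Stroock
\cite{HS}. The deformation in the minimax argument is the inverse iteration studied for
$p=n$ by Abedin and Kitagawa \cite{AK}.

We do not determine the exact threshold in \eqref{eq:ratio}. The method is also specific
to the Monge--Amp\`ere operator, and does not reach the other Hessian equations. In
particular it leaves open Dancer's uniqueness conjecture for $-\Delta u=u^p$ on convex
domains of dimension $n\ge3$; the planar case was settled in \cite{CLPZZ,BCDT}.

Section~\ref{S2} expresses the energy as an integral over the polar body of $\Omega$.
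Section~\ref{S3} contains the projective inequality and the local minimality of
solutions. The three theorems are deduced in Section~\ref{S4}.

\section{The Monge--Amp\`ere energy on the polar body}\label{S2}

From now on $0\in\Omega$, $K:=\overline\Omega$, and
\[
 m:=n+1,\qquad q:=p+1>m .
\]
Let $h_K$ be the support function of $K$, let $K^\circ=\{h_K\le1\}$ be the polar body, and
let $D=\{h_K<1\}$ be its interior. For any $v\in C(K)$ that is negative in $\Omega$, convex
or not, define
\begin{equation}\label{eq:g}
 g_v(\eta):=\sup_{x\in\Omega}\frac{|v(x)|}{1-x\cdot\eta}\in(0,\infty],
 \qquad \eta\in K^\circ .
\end{equation}
For $\eta\in D$ this number is finite and depends continuously on $v$ in the uniform norm.

Let $u\in\cC$ be differentiable at $x\in\Omega$, and put $y=\nabla u(x)$. Then
$u^*(y)=x\cdot y-u(x)\ge|u(0)|>0$, so we may set
\[
 \eta_u(x):=y/u^*(y).
\]
By convexity, $|u(z)|\le u^*(y)(1-z\cdot\eta_u(x))$ for all $z\in K$, with equality at
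$z=x$. Hence $\eta_u(x)\in K^\circ$ and
\begin{equation}\label{eq:touch}
 g_u(\eta_u(x))=u^*(\nabla u(x))=\frac{|u(x)|}{1-x\cdot\eta_u(x)} .
\end{equation}

\subsection{The polar representation}

The following lemma is the polar counterpart of the dual energy formula in
\cite[Lemma~2.2]{Zhou}.

\begin{lemma}\label{lem:polar}
For $u,v\in\cC$ we have
\begin{equation}\label{eq:energy}
 \E(u)=\int_Dg_u^m\,d\eta,\qquad
 m\int_{\R^n}|u^*-v^*|\,dy=\int_D|g_u^m-g_v^m|\,d\eta .
\end{equation}
If $\MA[u]$ is absolutely continuous, then for every Borel function $F\ge0$ on $K^\circ$,
\begin{equation}\label{eq:push}
 \int_\Omega F(\eta_u)\,|u|\,d\MA[u]=\int_DF\,g_u^m\,d\eta .
\end{equation}
In that case $\eta_u(x)\in D$ for $\MA[u]$-almost every $x$.
\end{lemma}

\begin{proof}
For $\eta\in D$ and $s>0$,
\[
 u^*(s\eta)-s=\max_{x\in K}\bigl\{|u(x)|-s(1-x\cdot\eta)\bigr\}
\]
has the same sign as $g_u(\eta)-s$. Thus the map $(\eta,s)\mapsto(s\eta,s)$, whose Jacobian
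is $s^n$, carries $\{\eta\in D,\ 0<s<g_u(\eta)\}$ onto $\{h_K(y)<s<u^*(y)\}$. The boundary
condition gives $u^*\ge h_K$. Computing the volume of the symmetric difference of these
sets for $u$ and $v$, we obtain the second identity in \eqref{eq:energy}.

The same sign relation shows that $y\mapsto y/u^*(y)$ is a bijection from the open set
$U=\{u^*>h_K\}$ onto $D$, and that $g_u(y/u^*(y))=u^*(y)$. This map is locally Lipschitz.
Where $u^*$ is differentiable, $\nabla u^*(y)$ is the unique maximizer in the definition
of $u^*(y)$, and the Jacobian equals
\[
 \frac{u^*-y\cdot\nabla u^*}{(u^*)^{m}}=\frac{|u(\nabla u^*)|}{(u^*)^m}.
\]
If $y\notin U$, the maximum is attained on $\partial\Omega$, so $u(\nabla u^*)=0$ almost
everywhere outside $U$. The area formula now gives
\[
 \int_DF\,g_u^m\,d\eta=\int_{\R^n}F\bigl(y/u^*(y)\bigr)\,|u(\nabla u^*(y))|\,dy .
\]
By the definition of the Monge--Amp\`ere measure, the image of Lebesgue measure under
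$\nabla u^*$, restricted to $\Omega$, is $\MA[u]$. The choice $F=1$ proves the first identity
in \eqref{eq:energy}. If $\MA[u]$ is absolutely continuous, then for almost every $y$ with
$x=\nabla u^*(y)\in\Omega$ the function $u$ is differentiable at $x$, and
$y/u^*(y)=\eta_u(x)$. This proves \eqref{eq:push}. The last assertion is the case
$F=\mathbf 1_{\partial D}$.
\end{proof}

By \eqref{eq:g} and \eqref{eq:touch}, for $u\in\cC$ and any $v$ as in \eqref{eq:g},
\begin{equation}\label{eq:dom}
 \frac vu\le\frac{g_v}{g_u}\circ\eta_u\qquad\text{almost everywhere in }\Omega .
\end{equation}
If also $v\in\cC$ and $\MA[u]$ is absolutely continuous, Lemma~\ref{lem:polar} and
H\"older's inequality therefore give the familiar bound
\begin{equation}\label{eq:holder}
 \int_\Omega|v|\,d\MA[u]\le\int_Dg_v\,g_u^n\,d\eta\le\E(v)^{1/m}\E(u)^{n/m}.
\end{equation}

\subsection{The energy under shears}

The next family of competitors is needed only for the optimality statements.

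\begin{lemma}\label{lem:shear}
Let $u\in\cC$ be $L$-Lipschitz with $\MA[u]$ absolutely continuous, and let $b\in\R^n$
satisfy $L|b|<1$. There is $u_b\in\cC$ such that
\begin{equation}\label{eq:level}
 \{|u_b|>t\}=\{|u|>t\}+tb\qquad\text{for all }t\ge0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:shear}
 \frac1{g_{u_b}(\eta)}=\frac1{g_u(\eta)}-b\cdot\eta,\qquad
 \E(u_b)=\int_\Omega(1-b\cdot\nabla u)^{-m}\,|u|\,d\MA[u].
\end{equation}
\end{lemma}

\begin{proof}
Extend $f=|u|$ by zero to an $L$-Lipschitz function on $\R^n$. For each $z$, the function
$t\mapsto t-f(z-tb)$ increases with slope at least $1-L|b|$. It has a unique zero
$f_b(z)\ge0$, which depends continuously on $z$. The function $u_b=-f_b$ satisfies
\eqref{eq:level}, and in particular $\{f_b>0\}=\Omega$. The set $\{0<t<f_b\}$ is the image
of the convex set $\{0<t<f\}$ under $(x,t)\mapsto(x+tb,t)$, so $u_b\in\cC$.

Since $1/g_u(\eta)$ is the infimum of $(1-x\cdot\eta)/t$ over $\{0<t<f\}$, the first formula
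in \eqref{eq:shear} follows. The second follows from Lemma~\ref{lem:polar} and the identity
$g_u(\eta_u)\eta_u=\nabla u$.
\end{proof}

\section{Projective concavity and local rigidity}\label{S3}

For $u\in\cC$, and for $v\in C(K)$ negative in $\Omega$, we use the notation
\begin{equation}\label{eq:not}
 d\mu:=\frac{|u|^q\,dx}{\|u\|_q^q},\qquad r:=\frac vu,\qquad
 G:=\frac{g_v}{g_u}\circ\eta_u .
\end{equation}
Norms are taken with respect to Lebesgue measure, so the probability measure $\mu$ does not
involve the coefficient $a$. By \eqref{eq:dom}, $r\le G$. The following proposition says that
even the harmonic mean of $G$ dominates the mean of order $q$ of $r$.

\begin{proposition}\label{prop:harm}
With the notation \eqref{eq:not},
\begin{equation}\label{eq:harm}
 \int_\Omega G^{-1}\,d\mu\le\Bigl(\int_\Omega r^q\,d\mu\Bigr)^{-1/q}
 =\frac{\|u\|_q}{\|v\|_q}.
\end{equation}
\end{proposition}

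Here $u$ need not solve any equation and $v$ need not be convex. Both facts will be used.
The proof relies on Borell's form of the Brunn--Minkowski inequality \cite{Borell}; see also
\cite{BL}.

\begin{lemma}[Borell]\label{lem:borell}
Let $\phi$ be a positive function on an open convex set $H\subset\R^d$ such that
$\phi^{-1/(d+q)}$ is convex, and put $M(A)=\int_A\phi$. For open sets $A,B\subset H$ of finite
positive measure and $0<t<1$,
\[
 M\bigl((1-t)A+tB\bigr)^{-1/q}\le(1-t)M(A)^{-1/q}+tM(B)^{-1/q}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:harm}]
Take $H=\{(z,s)\in\R^n\times\R:s>0\}$ and $\phi=s^{-(n+1+q)}$. Since $M(cA)=c^{-q}M(A)$,
Lemma~\ref{lem:borell} yields
\begin{equation}\label{eq:bm}
 M(A+tB)^{-1/q}\le M(A)^{-1/q}+tM(B)^{-1/q}\qquad(t>0).
\end{equation}
We apply this to the open sets $C_u$ and $C_v$, where
\[
 C_v:=\{(sx,s):x\in\Omega,\ s|v(x)|>1\}.
\]
In the variables $(x,s)$ we have $dM=s^{-q-1}ds\,dx$, and so $M(C_v)=\|v\|_q^q/q$.

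For $\eta\in K^\circ$, the linear function $s-z\cdot\eta$ is at least $1/g_u(\eta)$ on $C_u$
and at least $1/g_v(\eta)$ on $C_v$. Since $\Omega$ is convex, each point of $C_u+tC_v$ has the
form $(sx,s)$ with $x\in\Omega$, and it satisfies
\[
 s(1-x\cdot\eta)\ge\frac1{g_u(\eta)}+\frac t{g_v(\eta)}\qquad\text{for all }\eta\in K^\circ .
\]
If $u$ is differentiable at $x$, choose $\eta=\eta_u(x)$. By \eqref{eq:touch} this gives
$s|u(x)|\ge1+t/G(x)$. Integrating in $s$ and then in $x$, we find
\[
 q\,M(C_u+tC_v)\le\|u\|_q^q\int_\Omega(1+t/G)^{-q}\,d\mu .
\]
Together with \eqref{eq:bm}, this shows that
\[
 \int_\Omega\frac{1-(1+t/G)^{-q}}t\,d\mu\le\frac{1-(1+t\|u\|_q/\|v\|_q)^{-q}}t .
\]
The integrand is nonnegative, and Fatou's lemma gives \eqref{eq:harm} as $t\downarrow0$.
\end{proof}

We now bring in the coefficient.

\begin{proposition}\label{prop:local}
Assume $1\le a\le\Lambda$, and let $u\in\cC$ satisfy $\MA[u]=c\,a|u|^p\,dx$ for some $c>0$. Let
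$v\in\cC$ have finite energy, with $\|v\|_q=\|u\|_q$ and $v\ne u$. Set
$\epsilon:=\int_\Omega(1-1/G)_+\,d\mu$. If
\begin{equation}\label{eq:theta}
 \theta:=(\Lambda-1)\,\frac{q-m}{m+1}\,(1-\epsilon)^{-q-1}<1,
\end{equation}
then $Q_a(v)>Q_a(u)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:polar}, $G$ is finite almost everywhere, so $\epsilon<1$. The same lemma gives
\[
 X^m:=\frac{\E(v)}{\E(u)}=\frac{\int aG^m\,d\mu}{\int a\,d\mu},\qquad\text{while}\qquad
 Y^q:=\frac{N_a(v)^q}{N_a(u)^q}=\frac{\int ar^q\,d\mu}{\int a\,d\mu}.
\]
We have to show that $X>Y$. Introduce
\[
 \Theta:=\frac{G^m-1}m-\frac{r^q-1}q,\qquad
 \Phi(t):=\frac{t^m-1}m+\frac1t-1,\qquad
 \Psi(t):=\frac{t^q-1}q-\frac{t^m-1}m .
\]
Both $\Phi$ and $\Psi$ are nonnegative on $(0,\infty)$ and vanish only at $t=1$. It suffices to
prove
\begin{equation}\label{eq:goal}
 \int_\Omega a\Theta\,d\mu>0,
\end{equation}
for then $(X^m-1)/m>(Y^q-1)/q\ge(Y^m-1)/m$.

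Since $\int r^q\,d\mu=1$, Proposition~\ref{prop:harm} gives $\int G^{-1}d\mu\le1$, and hence
$\int\Theta\,d\mu\ge\int\Phi(G)\,d\mu$. Writing $\Theta_-=\max\{-\Theta,0\}$, we obtain
\begin{equation}\label{eq:split}
 \int_\Omega a\Theta\,d\mu\ge\int_\Omega\Phi(G)\,d\mu-(\Lambda-1)\int_\Omega\Theta_-\,d\mu .
\end{equation}
From $r\le G$ we get both $\Theta\ge-\Psi(G)$ and $\Theta\ge-\Psi(r)$. Also $\Theta\ge0$ wherever
$r\le1\le G$. Therefore
\begin{equation}\label{eq:neg}
 \Theta_-\le\Psi(G)\,\mathbf 1_{\{G<1\}}+\Psi(r)\,\mathbf 1_{\{r>1\}} .
\end{equation}

The first term is estimated pointwise. For $0<t<1$,
\begin{equation}\label{eq:low}
 \frac{\Psi(t)}{q-m}=\int_t^1s^{m-1}\frac{1-s^{q-m}}{q-m}\,ds
 \le\int_t^1s^{m-1}\frac{s^{-m-1}-1}{m+1}\,ds=\frac{\Phi(t)}{m+1},
\end{equation}
because $\log(1/s)$ lies between the two fractions under the integral signs.

No such pointwise bound holds for large $t$, so the second term needs a different argument. For
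$A\ge1$ we apply Proposition~\ref{prop:harm} to $u$ and the function $\min\{v,Au\}$. This replaces
$r$ by $\max\{r,A\}$ and, by \eqref{eq:g}, $G$ by $\max\{G,A\}$. Put
$\epsilon_A:=\int(1-A/G)_+\,d\mu\le\epsilon$. Then \eqref{eq:harm} becomes
\[
 \int_\Omega\bigl((r/A)^q-1\bigr)_+\,d\mu\le(1-\epsilon_A)^{-q}-1
 \le q(1-\epsilon)^{-q-1}\epsilon_A .
\]
Multiply by $A^{m-1}/q$ and integrate over $A\ge1$. For $t>1$ one has
\[
 \frac1q\int_1^t\bigl((t/A)^q-1\bigr)A^{m-1}dA=\frac{\Psi(t)}{q-m},\qquad
 \int_1^t(1-A/t)A^{m-1}dA=\frac{\Phi(t)}{m+1}.
\]
Hence, by Tonelli's theorem,
\begin{equation}\label{eq:up}
 \frac1{q-m}\int_{\{r>1\}}\Psi(r)\,d\mu\le
 \frac{(1-\epsilon)^{-q-1}}{m+1}\int_{\{G>1\}}\Phi(G)\,d\mu .
\end{equation}

Combining \eqref{eq:split}--\eqref{eq:up}, we arrive at
\[
 \int_\Omega a\Theta\,d\mu\ge(1-\theta)\int_\Omega\Phi(G)\,d\mu .
\]
If the last integral vanished, then $r\le G=1$ almost everywhere, and $\int r^q\,d\mu=1$ would
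force $v=u$. This proves \eqref{eq:goal}.
\end{proof}

\section{Proof of the main theorems}\label{S4}

We use three standard facts about Alexandrov solutions on a bounded convex domain; see
\cite[Chapter~2]{Figalli}. For each finite Borel measure $\nu$ there is exactly one convex
$w\in C(K)$ with $\MA[w]=\nu$ and zero boundary values. This function satisfies Alexandrov's
estimate
\[
 |w(x)|^n\le C(\Omega)\operatorname{dist}(x,\partial\Omega)\,\nu(\Omega).
\]
Finally, locally uniform convergence of convex functions implies weak convergence of their
Monge--Amp\`ere measures.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $p\ne n$, a constant factor in $a$ can be absorbed by scaling $u$. We may thus assume
$1\le a\le\Lambda$, where by \eqref{eq:ratio}
\begin{equation}\label{eq:small}
 (\Lambda-1)(q-m)<m+1 .
\end{equation}
Give $\mathcal S:=\{u\in\cC:\|u\|_q=1\}$ the uniform metric. It is path connected, because $\cC$ is
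convex. It is also bounded, because $|u|\ge\frac12\|u\|_\infty$ on a translate of $\frac12\Omega$.
For $u\in\mathcal S$ let $w_u\in\cC$ solve $\MA[w_u]=a|u|^p\,dx$, and put
\[
 Tu:=w_u/\|w_u\|_q\in\mathcal S .
\]
By scaling, the nonzero solutions of \eqref{eq:main} correspond bijectively to the fixed points of
$T$.

\smallskip
\emph{Step 1: a compact invariant set.}
The densities $a|u|^p$ with $u\in\mathcal S$ are uniformly bounded. By Alexandrov's estimate and
convexity, the functions $w_u$ form a precompact subset of $C(K)$. The integrals
$\int a|u|^p\ge\|u\|_\infty^{-1}$ are bounded away from zero, so weak continuity of $\MA$ shows that
$0$ is not in the closure of this set. Precompactness and uniqueness for the Dirichlet problem imply
that $T$ is continuous.

It follows that the closure $\mathcal X$ of $T(\mathcal S)$ is a compact connected subset of
$\mathcal S$. It is mapped into itself by $T$ and contains every fixed point. Furthermore
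$\MA[v]\le C\,dx$ for all $v\in\mathcal X$. Hence $\E$ and $Q_a$ are continuous on $\mathcal X$.

\smallskip
\emph{Step 2: $T$ decreases the quotient.}
Let $u\in\mathcal S$ have finite energy, and write $w=w_u$. By \eqref{eq:holder} and H\"older's
inequality,
\[
 N_a(u)^q=\int_\Omega|u|\,d\MA[w]\le\E(u)^{1/m}\E(w)^{n/m},\qquad
 \E(w)=\int_\Omega a|w||u|^p\le N_a(w)N_a(u)^p .
\]
Multiplying these inequalities gives $Q_a(Tu)\le Q_a(u)$. Equality forces equality in the second one,
so that $w$ is a multiple of $u$ and $Tu=u$. In particular, a minimizer of $Q_a$ on $\mathcal X$
minimizes $Q_a$ on $\cC$ and is a fixed point. This proves existence. Note that \eqref{eq:small} has
not been used so far.

\smallskip
\emph{Step 3: fixed points are strict local minimizers.}
Let $Tu=u$, and let $v\to u$ in $\mathcal X$. Then $g_v\to g_u$ pointwise in $D$. Since $\eta_u\in D$
almost everywhere, $G\to1$ almost everywhere, and $\epsilon\to0$ by dominated convergence. In view of
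\eqref{eq:small}, condition \eqref{eq:theta} holds for $v$ near $u$. By Proposition~\ref{prop:local},
$Q_a(v)>Q_a(u)$ for all $v\in\mathcal X\setminus\{u\}$ close to $u$.

\smallskip
\emph{Step 4: uniqueness.}
Suppose that $u_1\ne u_2$ are fixed points. Let $\mathcal Z$ be the family of compact connected subsets
of $\mathcal X$ containing both. It is nonempty and compact for the Hausdorff metric. Hence the
continuous function $Z\mapsto\max_ZQ_a$ attains its minimum $\ell$ at some $Z\in\mathcal Z$. Since
$T(Z)\in\mathcal Z$ as well, there is $u\in Z$ with
\[
 \ell\le Q_a(Tu)\le Q_a(u)\le\ell .
\]
By Step 2, $u$ is a fixed point. By Step 3 and the bound $Q_a\le Q_a(u)$ on $Z$, it is an isolated point
of $Z$. This is impossible, as $Z$ is connected and has more than one point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\Omega$ be the unit ball, and let $p$ be large depending on $n$. We first describe a radial solution
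$u$ of $\MA[u]=c\,a|u|^p\,dx$, where $a$ is any radial coefficient with $1\le a\le2$. Normalize $f=|u|$
by $f(0)=1$.

Put $V(t)=|\{x\in\Omega:f>1-t\}|$. By concavity, $V(t)/t^n$ is nonincreasing. For $k\in\{p,q\}$ and any
integer $\tau\ge1$ it follows that
\[
 \int_{\{f\le1-\tau/p\}}f^k\le V(1/p)\sum_{j\ge\tau}e^{-j}(j+1)^n,
 \qquad \int_\Omega f^k\ge\frac18V(1/p).
\]
We can therefore fix $\tau=\tau(n)$ so that the ball $B_\rho=\{f>1-\tau/p\}$ carries at least $7/8$ of both
$\int f^p$ and $\int f^q$. It then carries at least $3/4$ of $\int af^p$. Since $f$ is radially decreasing,
$B_{\rho/2}$ carries at least $\frac38\,2^{-n}$ of $\int af^p$.

Let $L=u'(1)\ge1$. The equation gives
\[
 u'(s)^n=L^n\,\frac{\int_{B_s}af^p}{\int_\Omega af^p},
\]
so $u'(\rho)\ge L/2$ and $u'(\rho/2)\ge L/4$. The second bound yields $\tau/p\ge\rho/8$. Thus
\[
 \rho\le\kappa/p,\qquad\kappa:=8\tau .
\]
For $p\ge2\kappa$, the first bound yields $1\ge(1-\rho)L/2\ge L/4$, that is, $L\le4$.

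Now take $a=1+\sigma\mathbf 1_{\{|x|>\kappa/p\}}$ with $0<\sigma\le1$. Let $u$ be a minimizer of $Q_a$ given
by Steps 1 and 2 above, and suppose that it is radial. Apply Lemma~\ref{lem:shear} with $|b|=4\kappa/p$, where
$p\ge32\kappa$, so that $L|b|\le1/2$. In the expansion of \eqref{eq:shear} the term linear in $b$ vanishes by
symmetry. Hence
\[
 \E(u_b)\le\bigl(1+C(n)p^{-2}\bigr)\E(u).
\]
By \eqref{eq:level}, $u_b$ and $u$ are equimeasurable, and the set $\{|u_b|>1-\tau/p\}$ lies in
$\{|x|>\kappa/p\}$. On the other hand, $a=1$ on $B_\rho$. Consequently
\[
 \frac{N_a(u_b)^q}{N_a(u)^q}\ge\frac{1+7\sigma/8}{1+\sigma/8}\ge1+\frac{2\sigma}3\ge e^{\sigma/2},
 \qquad
 \log\frac{Q_a(u_b)}{Q_a(u)}\le\frac{C(n)}{p^2}-\frac{m\sigma}{2q}.
\]
The right-hand side is negative for $\sigma=C_n/p$, provided that $C_n$ is large and $p\ge C_n$. This
contradicts minimality. So $u$ is not radial, and after scaling, its rotations form an infinite family of
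solutions of \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Multiply $u$ and $u_0$ by constants so that both have energy one. By \eqref{eq:energy}, $g_u^m$ and $g_{u_0}^m$
are probability densities on $D$ at $L^1$ distance $d(u,u_0)$, and
\[
 \delta:=\log\frac{Q_1(u)}{Q_1(u_0)}=m\log\frac{\|u_0\|_q}{\|u\|_q}.
\]

First apply Proposition~\ref{prop:harm} with base function $u_0$ and competitor $u$. The equation for $u_0$
says that $d\mu=|u_0|\,d\MA[u_0]$. Jensen's inequality and \eqref{eq:push} give
\[
 \delta\ge m\log\int_\Omega G^{-1}d\mu\ge-\int_\Omega\log G^m\,d\mu
 =\int_Dg_{u_0}^m\log\frac{g_{u_0}^m}{g_u^m}\,d\eta .
\]
By Pinsker's inequality, this relative entropy is at least one half of the squared $L^1$ distance. This proves
\eqref{eq:stab}.

Next suppose that $u$ is a multiple of a solution of \eqref{eq:main}, and apply Proposition~\ref{prop:harm} with
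base function $u$ and competitor $u_0$. Now
\[
 \delta\le-m\log\int_\Omega G^{-1}d\mu\le\int_\Omega\log G^m\,d\mu ,
\]
while \eqref{eq:push} gives $\int aG^m\,d\mu=\int a\,d\mu$. Another use of Jensen's inequality yields
\[
 \delta\le\log\int_\Omega a\,d\mu-\int_\Omega\log a\,d\mu\le\frac18(\log\Lambda)^2 .
\]
The last step is Hoeffding's lemma for the function $\log a$, which takes values in an interval of length
$\log\Lambda$. Together with \eqref{eq:stab}, this proves \eqref{eq:res}.

Finally, let $\Omega$ be the unit ball. By uniqueness $u_0$ is radial, and it is Lipschitz because its
Monge--Amp\`ere measure is finite. For $u=(u_0)_b$ with $b$ small, Lemma~\ref{lem:shear} gives
$\|u\|_q=\|u_0\|_q$ and $\E(u)=1+O(|b|^2)$. So the left-hand side of \eqref{eq:stab} is $O(|b|^2)$. By
Lemma~\ref{lem:polar} and \eqref{eq:shear},
\[
 d(u,u_0)=m\int_\Omega|b\cdot\nabla u_0|\,|u_0|\,d\MA[u_0]+O(|b|^2),
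\]
which is comparable to $|b|$. Hence no smaller exponent is possible in \eqref{eq:stab}.
\end{proof}

\end{document}
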